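\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\id}{id}
\newcommand{\detrg}{\det R\Gamma}
\newcommand{\kkk}{\Bbbk}
\newcommand{\oJ}{{\overline J}}
\newcommand{\oP}{{\overline P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cP}{{\mathcal P}}
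\newcommand{\ocJ}{{\overline{\mathcal J}}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\sign}{{\mathrm{sign}}}

\begin{document}
\title[Autoduality without the $n!$ theorem]{Autoduality of compactified Jacobians without the $n!$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oJ$ be the compactified Jacobian of an integral projective curve with planar singularities. Arinkin proved that the Poincar\'e bundle extends to a flat family of Cohen-Macaulay sheaves on $\oJ$, that this family is universal, and that it defines an auto-equivalence of the derived category. We give a proof that needs neither the isospectral Hilbert scheme nor the $n!$ theorem. Flatness comes from a computation with five explicit polynomials, and the Cohen-Macaulay property follows from flatness by a dimension count.
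\end{abstract}

\maketitle

\section*{Introduction}

The Jacobian of a smooth projective curve is its own dual abelian variety. By a theorem of S.~Mukai \cite{Mukai}, the Poincar\'e bundle is the kernel of an auto-equivalence of its derived category.

For an integral projective curve $C$ with planar singularities, the Jacobian $J$ is a dense open subset of the compactified Jacobian $\oJ$, and the Poincar\'e bundle $P$ is defined only on $(J\times\oJ)\cup(\oJ\times J)$. D.~Arinkin \cite{Ar2} extended $P$ to a sheaf $\oP$ on $\oJ\times\oJ$ and showed that both dualities persist in characteristic zero. The main difficulty is to prove that $\oP$ is flat and Cohen-Macaulay. Arinkin deduces this from the geometric form of M.~Haiman's $n!$ theorem \cite{Haiman}, which says that the isospectral Hilbert scheme of a surface is Cohen-Macaulay.

In this paper we prove Arinkin's theorems without that input. We put $C$ in a versal family, define the Poincar\'e sheaf as the direct image of $P$, and argue in three steps.
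\begin{itemize}
\item The functions of $n$ points in the plane that vanish to order $m$ on all diagonals form an ideal of projective dimension less than $n$. This is proved from scratch in about a page.
\item This bound implies that the Poincar\'e sheaf is flat over each factor.
\item By flatness, the depth of the Poincar\'e sheaf would exceed half the dimension at a generic point of its non-Cohen-Macaulay locus. The same holds for the dual sheaf, and local duality shows that the locus is empty.
\end{itemize}
The second and third steps are the new ones. Apart from general commutative algebra and duality, we quote only the basic properties of compactified Jacobians and Picard schemes, the theorem of the cube, and the Severi inequality. The statements concerning curves are collected in Section~\ref{sc:family}; all of them are also used in \cite{Ar2}.

\begin{remarks*}
(1) For curves with nodes and cusps, $\oP$ was constructed by E.~Esteves and S.~Kleiman \cite{EK}. M.~Li \cite{Li} gave another construction for spectral curves of rank two. For arbitrary planar singularities, the proofs I know (\cite{Ar2} and its extension to reducible curves \cite{MRV}) pass through the isospectral Hilbert scheme. Haiman's argument can be replaced there by that of V.~Ginzburg \cite{Ginzburg}, which uses Hodge modules. One can also start from S.~Griffeth's recent proof of the numerical $n!$ theorem \cite{Griffeth}, which uses Cherednik algebras and the Kempf-Ness theorem, and then apply Haiman's equivalence between the numerical and geometric forms.

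(2) The freeness statement behind the first step (Proposition~\ref{pp:free}) is due to Haiman \cite{Haiman}. It was reproved using link homology in \cite{GH} and affine Springer fibers in \cite{Kivinen}. The argument closest to ours is sketched by J.~Turner \cite{Turner}: order the monomials, treat three points by hand, and cross codimension three by the depth lemma. I claim no priority for this strategy; a similar reduction to rank two appears in the work of V.~Guillemin and C.~Zara \cite{GZ}. We order the monomials by Euclidean length and remove them one at a time, which makes Turner's recursions unnecessary.

(3) The modules $E_m$ of Section~\ref{sc:proof} are modeled on Arinkin's formula for $\oP$. The support estimate of Section~\ref{sc:FM} and the way autoduality is deduced from the derived equivalence are also his. We identify the convolution of the kernels by a universal property, in the spirit of \cite[\S13]{Mumford}. As a result, neither the main theorem of \cite{Ar1} nor Mukai's theorem is needed.
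\end{remarks*}

\section{Main results}

\subsection{Statements}
The ground field $\kkk$ is algebraically closed of characteristic zero. Throughout, $C$ is an integral projective curve of arithmetic genus $g$ whose tangent spaces have dimension at most two. The points of $\oJ$ are the torsion-free sheaves $F$ of rank one on $C$ with $\chi(F)=\chi(O_C)$, and $J\subset\oJ$ consists of the invertible ones. The formula
\begin{equation}\label{eq:P}
P_{(F,G)}=\detrg(F\otimes G)\otimes\detrg(O_C)\otimes\detrg(F)^{-1}\otimes\detrg(G)^{-1}
\end{equation}
defines a symmetric line bundle $P$ on $(J\times\oJ)\cup(\oJ\times J)$. We write $N^\vee$ for $\mathcal{H}om(N,O)$. The three theorems below are the main results of \cite{Ar2}.

\begin{THEOREM}\label{th:A}
The line bundle $P$ extends to a coherent sheaf $\oP$ on $\oJ\times\oJ$ that is flat over the second factor and whose fibers $\oP_F=\oP|_{\oJ\times\{F\}}$ are maximal Cohen-Macaulay.
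\end{THEOREM}

Flat families of torsion-free sheaves of rank one on $\oJ$ define an \'etale sheaf. It is represented by a scheme $\Pic(\oJ)^=$ with proper connected components \cite[Theorem~3.1]{AK2}.

\begin{THEOREM}\label{th:B}
The morphism $\rho:\oJ\to\Pic(\oJ)^=$ given by $F\mapsto\oP_F$ is an isomorphism onto the connected component containing $O_\oJ$. In particular, that component is irreducible.
\end{THEOREM}

Write $D^b(\oJ)$ for the bounded derived category of quasi-coherent sheaves.

\begin{THEOREM}\label{th:C}
The endofunctors
\begin{align*}
\FF(\cG)&=Rp_{1*}(p_2^*\cG\otimes\oP),\\
\FF'(\cG)&=Rp_{2*}(p_1^*\cG\otimes\oP^\vee)\otimes\det H^1(C,O_C)^{-1}[g]
\end{align*}
of $D^b(\oJ)$ are mutually quasi-inverse equivalences.
\end{THEOREM}

\subsection{Organization}
Sections~\ref{sc:CM} and \ref{sc:ideal} contain the commutative algebra. In Section~\ref{sc:P} we define the Poincar\'e sheaf and reduce Theorem~\ref{th:A} to its flatness, which is proved in Section~\ref{sc:proof}. Section~\ref{sc:properties} shows how to recover $F$ from $\oP_F$. Theorems~\ref{th:C} and \ref{th:B} are proved in Section~\ref{sc:FM}.

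\section{Cohen-Macaulay sheaves}\label{sc:CM}

We abbreviate `maximal Cohen-Macaulay' to MCM.

\subsection{Families}\label{sc:families}
Let $f:Y\to T$ be a morphism, let $N$ be a $T$-flat coherent sheaf on $Y$, and let $N'$ be a coherent sheaf on $T$. Denote by $N_t$ the restriction of $N$ to the fiber over $t$. For $y\in Y$ and $t=f(y)$, \cite[6.3.1]{EGA} gives
\begin{equation}\label{eq:depth}
\depth_y(N\otimes f^*N')=\depth_tN'+\depth_yN_t.
\end{equation}
Suppose also that $f$ is flat with Gorenstein fibers and that every $N_t$ is MCM. Then $N^\vee$ is $T$-flat with MCM fibers, its formation commutes with base change, and $N^{\vee\vee}=N$. This follows from the vanishing of $\mathcal{E}xt^{>0}(N_t,O)$ by \cite[Theorem~1.10]{AK1}.

\subsection{Extension}\label{sc:ext}
Let $j:U\hookrightarrow Y$ be an open embedding. If a coherent sheaf $N$ has depth at least two at all points outside $U$, then $N=j_*(N|_U)$ \cite[5.10.5]{EGA}. When $Y$ is Cohen-Macaulay and $Y-U$ has codimension at least two, this applies to MCM sheaves. It also applies to duals of coherent sheaves, since they are locally kernels of maps of vector bundles. A flat pull-back of a dual is again a dual.

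\subsection{Two criteria}
We use the acyclicity lemma \cite[Lemme~1.8]{PS} in the following form. Let $0\to N_s\to\dots\to N_0$ be a complex of finitely generated modules over a local ring, with $\depth N_i\ge i$. If its homology in positive degrees has finite length, then that homology is zero.

The second criterion goes back to R.~Hartshorne and A.~Ogus \cite{HO}.

\begin{lemma}\label{lm:HO}
Let $(R,\fm)$ be a Gorenstein local ring of dimension $d$, and let $N$ be a finitely generated module of full support that is MCM away from $\fm$. If $\depth N+\depth N^\vee\ge d+2$, then $N$ is MCM.
\end{lemma}
\begin{proof}
Suppose that $s=d-\depth N$ is positive. By local duality, $\Ext^s(N,R)\ne0$, and the local cohomology of $R\Hom(N,R)$ is concentrated in degree $d$. The modules $\Ext^i(N,R)$ have finite length for $i>0$. Hence the cone of $N^\vee\to R\Hom(N,R)$ gives an exact sequence
\[H^s_\fm(R\Hom(N,R))\to\Ext^s(N,R)\to H^{s+1}_\fm(N^\vee).\]
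Both outer terms vanish because $s+2\le\depth N^\vee\le d$. This is a contradiction.
\end{proof}

\section{The ideal of the diagonals}\label{sc:ideal}

Let $S=\mathbb G_m\times\mathbb A^1$, with coordinates $x,y$. Fix $n\ge1$ and $m\ge0$. Let $\cI_m\subset O_{S^n}$ be the ideal of functions that vanish to order at least $m$ along each diagonal $\{s_i=s_j\}$.

\subsection{Freeness}
Put $A=\kkk[y_1,\dots,y_n]$, $y_{ij}=y_i-y_j$, and $\Lambda=\{\lambda\in\mathbb Z^n:\sum\lambda_i=0\}$. Consider the ring $R=\bigoplus_{\lambda\in\Lambda}Ax^\lambda$ and its ideals
\[\fp_{ij}=(y_{ij},\,1-x_j/x_i),\qquad I=\bigcap_{i<j}\fp_{ij}^m.\]
Then $\kkk[S^n]=R[x_1^{\pm1}]$ and $\cI_m=I[x_1^{\pm1}]$.

\begin{proposition}[Haiman]\label{pp:free}
The $A$-module $I$ is free.
\end{proposition}
\begin{proof}
For general $\varepsilon\in\mathbb R^n$, the Euclidean lengths $|\lambda+\varepsilon|$ with $\lambda\in\Lambda$ are distinct. Order $\Lambda$ by these lengths, so that every element has finitely many predecessors. Let $I_{\le\lambda}$ (resp.\ $I_{<\lambda}$) consist of the elements of $I$ all of whose $x$-exponents are $\le\lambda$ (resp.\ $<\lambda$). Taking the coefficient of $x^\lambda$ gives an exact sequence
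\begin{equation}\label{eq:lead}
0\to I_{<\lambda}\to I_{\le\lambda}\to\fa\to0
\end{equation}
for an ideal $\fa\subset A$. Set
\[\mu=\lambda+\varepsilon,\qquad d_{ij}=\lfloor|\mu_i-\mu_j|\rfloor,\qquad
e_{ij}=y_{ij}^{\max(m-d_{ij},0)},\qquad e=\prod_{i<j}e_{ij}.\]
We prove by induction on $\lambda$ that $\fa=(e)$; this implies the proposition.

\emph{Step 1: $\fa\subset(e)$.}
Suppose $\mu_i>\mu_j$ and put $u=x_j/x_i$. The exponent of $x^\lambda u^s$ is $\le\lambda$ exactly when $0\le s\le d_{ij}$. Given $f\in I_{\le\lambda}$, its terms of this form therefore add up to
\[x^\lambda\sum_{s=0}^{d_{ij}}h_s(1-u)^s,\qquad h_s\in A.\]
This sum lies in $\fp_{ij}^m$, because $\fp_{ij}$ is generated by elements of $A[u]$. So $y_{ij}^{m-s}$ divides $h_s$ for $s\le m$. Hence $e_{ij}$ divides $\sum h_s$, which is the coefficient of $x^\lambda$.

\emph{Step 2: $\fa_\fq=(e)_\fq$ for every prime $\fq\subset A$ of height at most two.}
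Call a pair $\{i,j\}$ \emph{active} if $y_{ij}\in\fq$. It suffices to find an element of $R$ with exponents $\le\lambda$ that lies in $\fp_{ij}^m$ for all active pairs and whose $x^\lambda$-coefficient is $\pm\prod_{\text{active}}e_{ij}$. Indeed, we can then multiply it by $y_{ij}^m\notin\fq$ for each remaining pair.

If the active pairs are disjoint, order each of them so that $\mu_i>\mu_j$, and take $x^\lambda\prod_{\text{active}}e_{ij}(1-x_j/x_i)^{d_{ij}}$.

Otherwise, the bound on the height forces the active pairs to be the three pairs in one triple. Renumber so that the triple is $\{1,2,3\}$ and $\mu_1>\mu_2>\mu_3$. Put $u=x_2/x_1$ and $v=x_3/x_2$. Say that an element of $A[u,v]$ has \emph{type} $(a,b,c)$ if all its monomials $u^sv^t$ satisfy
\[-b\le s-t\le a,\qquad 0\le s,t\le c.\]
Types add under multiplication. From now on $(a,b,c)=(d_{12},d_{23},d_{13})$, so $c$ is $a+b$ or $a+b+1$.

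If $f$ has this type, then the exponents of $x^\lambda f$ are $\le\lambda$. Indeed, the entries of $(\mu_1-s,\ \mu_2+s-t,\ \mu_3+t)$ lie in $[\mu_3,\mu_1]$ and have sum $\mu_1+\mu_2+\mu_3$. This vector thus lies in the hexagon spanned by the permutations of $(\mu_1,\mu_2,\mu_3)$, and is no longer than its vertices.

The following five polynomials lie in $\fp_{12}\cap\fp_{13}\cap\fp_{23}$:
\[
\begin{array}{l|c|c}
&\text{type}&\text{value at }u=v=0\\ \hline
f_1=y_{12}y_{13}y_{23}&(0,0,0)&y_{12}y_{13}y_{23}\\
f_2=y_{12}y_{23}(1-uv)&(0,0,1)&y_{12}y_{23}\\
f_3=y_{23}-y_{13}u+y_{12}uv&(1,0,1)&y_{23}\\
f_4=y_{12}-y_{13}v+y_{23}uv&(0,1,1)&y_{12}\\
f_5=(1-u)(1-v)(1-uv)&(1,1,2)&1
\end{array}
\]
With $a'=\min(a,m)$ and $b'=\min(b,m)$, set
\[
f=\begin{cases}
f_1^{m-c}f_2^{c-a-b}f_3^{a}f_4^{b}&\text{if }a+b<m,\\
f_3^{m-b'}f_4^{m-a'}f_5^{a'+b'-m}&\text{if }a+b\ge m.
\end{cases}
\]
In both cases $f$ is a product of $m$ factors, has type $(a,b,c)$, and takes the value $e_{12}e_{13}e_{23}$ at $u=v=0$. So $x^\lambda f$ is the element we need.

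\emph{Step 3: $\fa=(e)$.}
If not, localize at a minimal prime in the support of $(e)/\fa$. By Step~2 it has height at least three. The module $I_{<\lambda}$ is free by induction, so it has depth at least three. The module $I_{\le\lambda}$ is the kernel of a map from a free module of finite rank to $\bigoplus R/\fp_{ij}^m$, whose associated primes in $A$ are the $(y_{ij})$. So $I_{\le\lambda}$ has depth at least two. Now \eqref{eq:lead} gives $\depth\fa\ge2$, and hence $\depth((e)/\fa)\ge1$. This is impossible for a non-zero module of finite length.
\end{proof}

\subsection{Projective dimension}
A point of $S^n$, closed or not, determines a partition of $\{1,\dots,n\}$: two indices are in the same block if the point lies on the corresponding diagonal.

\begin{corollary}\label{co:pd}
At a point whose partition has $r$ blocks, $\cI_m$ has projective dimension at most $n-r$.
\end{corollary}
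\begin{proof}
Write $R=A[u_1^{\pm1},\dots,u_{n-1}^{\pm1}]$. The Koszul complex of the operators $u_i\otimes1-1\otimes u_i$ on $R\otimes_AI$ is a resolution of $I$ of length $n-1$. Its terms are free over $R$ by Proposition~\ref{pp:free}. So $\cI_m$ has projective dimension at most $n-1$ everywhere.

Near a point with blocks of sizes $n_1,\dots,n_r$, the ideal $\cI_m$ is the external tensor product of the corresponding ideals on the $S^{n_i}$. This gives the bound $\sum(n_i-1)=n-r$.
\end{proof}

\section{Poincar\'e sheaf}\label{sc:P}

\subsection{A versal family}\label{sc:family}
There is a flat projective family $\cC\to B$ of geometrically integral curves with planar singularities, over a smooth connected variety $B$, with the following properties. Its fiber over some point $0\in B$ is $C$. Its smooth locus $\cC^\circ$ has a section $p_0$. Finally, the \emph{Severi inequality}
\begin{equation}\label{eq:Severi}
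\delta(b)\le\dim O_{B,b}
\end{equation}
holds at every point $b$ of the scheme $B$, where $g-\delta(b)$ is the geometric genus of the fiber. One obtains such a family from a smooth chart of the moduli stack of these curves; see \cite{DH}, or \cite[Propositions~4 and 6]{Ar1} for a short proof of \eqref{eq:Severi} by a tangent space count. In particular, the generic fiber is smooth.

Let $\cJ\subset\ocJ$ be the relative Jacobian and its compactification. We use the following facts from \cite{AIK} and \cite[\S8]{AK1}.
\begin{itemize}
\item The morphism $\ocJ\to B$ is flat and projective. Its geometric fibers are integral local complete intersections of dimension $g$.
\item There is a universal sheaf $\cF$ on $\cC\times_B\ocJ$, trivialized along $p_0$.
\item For $n\ge 2g-1$, the Abel-Jacobi map
\[\alpha:\Hilb^n(\cC/B)\to\ocJ:D\mapsto I_D^\vee(-np_0)\]
is smooth and surjective, and its fibers are projective spaces. Here $I_D$ is the ideal of $D$.
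\end{itemize}
We fix such an $n\ge1$. By Section~\ref{sc:families}, $F\mapsto F^\vee$ is an involution $\nu$ of $\ocJ$. Tensor product gives a smooth action map $\mu:\cJ\times_B\ocJ\to\ocJ$. Recall also that the line bundles in $\cJ_b$ that become trivial on the normalization of $\cC_b$ form a subgroup of dimension $\delta(b)$.

Call an open subset of a flat $B$-scheme \emph{big} if it contains the generic fiber and is dense in every fiber. Its complement then has codimension at least two.

\subsection{Construction}
The scheme $X=\ocJ\times_B\ocJ$ is Gorenstein, and $j:\cJ\times_B\cJ\hookrightarrow X$ is a big open subset. Formula \eqref{eq:P} makes sense over $B$, and we define
\[\cP=j_*(P|_{\cJ\times_B\cJ}).\]
This is the dual of any coherent extension of $P^{-1}$ to $X$. So $\cP$ is coherent, and Section~\ref{sc:ext} applies to it and to its flat pull-backs. It is symmetric, and it agrees with $P$ wherever $P$ is defined. For a morphism $F:T\to\ocJ$, we denote by $\cP_F$ the pull-back of $\cP$ to $\ocJ\times_BT$.

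For a divisor $D$ of degree $n$ in $\cC^\circ$, formula \eqref{eq:P} reduces to the norm:
\begin{equation}\label{eq:norm}
P_{(\alpha(D),F)}=\Nm_D(F):=\det\Gamma(F|_D)\otimes\det\Gamma(O_D)^{-1}.
\end{equation}
This holds in families; the contribution of $-np_0$ disappears because $\cF$ is trivial along $p_0$.

\begin{lemma}\label{lm:square}
We have $(\mu\times\id)^*\cP\simeq p_{13}^*P\otimes p_{23}^*\cP$ on $\cJ\times_BX$, and $\cP^\vee\simeq(\id\times\nu)^*\cP$ on $X$.
\end{lemma}
\begin{proof}
By Section~\ref{sc:ext} and symmetry, both claims follow from the first one restricted to $\cJ\times_B\cJ\times_B\cJ$. Over the generic point of $B$, that is the theorem of the cube. This triple product is smooth over $B$ with integral fibers, so the two sides differ by a line bundle pulled back from $B$. Restriction to the zero section shows that it is trivial.
\end{proof}

The key statement is the following.

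\begin{proposition}\label{pp:flat}
The sheaf $\cP$ is flat for $p_2:X\to\ocJ$, and its fibers are torsion-free.
\end{proposition}

Its proof occupies Section~\ref{sc:proof}. We first derive Theorem~\ref{th:A} from it.

\subsection{From flatness to the Cohen-Macaulay property}

\begin{proposition}\label{pp:CM}
The sheaf $\cP$ and all its fibers over $\ocJ$ are MCM.
\end{proposition}
\begin{proof}
Let $Y\subset X$ be the closed set where $\cP$ is not MCM, and suppose that $z$ is the generic point of a component of $Y$. Let $t=p_2(z)$, and let $b\in B$ be its image. Put
\[h=\dim O_{\ocJ,t},\qquad e=\dim O_{X_t,z},\]
so that $\dim O_{X,z}=h+e$. We have $e\ge1$, because $\cP$ is invertible on $\cJ\times_B\ocJ$.

By Lemma~\ref{lm:square}, $Y$ is stable under the action of $\cJ$ on the first factor. If $L\otimes F\simeq F$, then $L$ is trivial on the normalization of the curve, as we see by pulling back and dividing by torsion. Hence all orbits in the geometric fiber over $t$ have codimension at most $\delta(b)$. The same is then true of the components of $Y_t$, and $z$ is the generic point of one of them. With \eqref{eq:Severi}, this gives
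\[e\le\delta(b)\le\dim O_{B,b}\le h.\]

Proposition~\ref{pp:flat} also holds for $\cP^\vee\simeq(\id\times\nu)^*\cP$. By \eqref{eq:depth}, both sheaves have depth at least $h+1$ at $z$. Therefore
\[\depth_z\cP+\depth_z\cP^\vee\ge2h+2\ge\dim O_{X,z}+2.\]
Lemma~\ref{lm:HO} shows that $z\notin Y$, a contradiction. So $\cP$ is MCM, and by \eqref{eq:depth} so are its fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $\oP$ be the restriction of $\cP$ to the fiber over $0\in B$, and apply Propositions~\ref{pp:flat} and \ref{pp:CM}.
\end{proof}

\section{Proof of flatness}\label{sc:proof}

Since $\alpha$ is smooth and surjective, it suffices to prove Proposition~\ref{pp:flat} for the sheaf $Q=(\alpha\times\id)^*\cP$ on $\Hilb^n(\cC/B)\times_B\ocJ$. We do this by expressing the sections of its twists in terms of $\cI_m$.

\subsection{Local setting}
Fix a closed point $(D_0,F_0)$. There are an affine neighborhood $T\subset\ocJ$ of $F_0$, an affine open set $V\subset\cC\times_BT$ containing $D_0\times\{F_0\}$, and a locally closed embedding
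\[V\hookrightarrow S\times T\]
over $T$. To see this, embed $\cC\times_BT$ into $\mathbb P^N\times T$. In the fiber over $F_0$, consider the embedded tangent spaces at the points of $D_0$ and the cones over the curve with these vertices. They have dimension at most two, so a general linear subspace of codimension three misses them. After we shrink $T$, projection from this subspace is a finite morphism to $\mathbb P^2\times T$ whose fibers through the points of $D_0$ are single reduced points. It is thus a closed embedding over a neighborhood of the image of $D_0$. Finally, remove two general lines from $\mathbb P^2$.

Let $V^\circ\subset V$ be the locus that is smooth over $T$; all powers of $V$ and $V^\circ$ are taken over $T$. Put
\[H=\Hilb^n(V/T),\qquad H^\circ=\Hilb^n(V^\circ/T)=(V^\circ)^n/S_n.\]
Then $H$ is a neighborhood of $(D_0,F_0)$, and $H^\circ\subset H$ is big. Let $O(1)$ be the line bundle on $H$ with fibers $\det\Gamma(O_D)$. It is ample, being the Pl\"ucker bundle for the usual embedding of $H$ into a Grassmannian over $T$.

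Consider on $V^n$ the $S_n$-equivariant coherent sheaves
\[E_m=\sigma^*\cI_m\otimes\cF^{\boxtimes n},\]
where $\sigma:V^n\to S^n$ is the natural map and $\sigma^*$ is the pull-back of modules.

\subsection{The sheaves $E_m$}

\begin{lemma}\label{lm:E}
The sheaf $E_m$ is flat over $T$. For $t\in T$, every associated point of $(E_m)_t$ is the generic point of a partial diagonal $V_t^r\subset V_t^n$, $1\le r\le n$.
\end{lemma}
\begin{proof}
Let $L_\bullet$ be a resolution of $\cI_m$ by vector bundles. Then $K_\bullet=\sigma^*L_\bullet\otimes\cF^{\boxtimes n}$ is a complex of $T$-flat sheaves with $H_0(K_\bullet)=E_m$. By the local criterion of flatness, the first claim follows if every $(K_\bullet)_t$ is exact in positive degrees.

Take $z\in V_t^n$. Let $V_t^r$ be the smallest partial diagonal containing it, and let $c$ be the codimension of $z$ in that diagonal. The sheaf $\cF_t^{\boxtimes n}$ is MCM, so its depth at $z$ is $n-r+c$. Since $V\to S\times T$ is an embedding, the partition of $\sigma(z)$ has $r$ blocks. By Corollary~\ref{co:pd}, we may compute the homology at $z$ using a resolution of length at most $n-r$.

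If $z$ were a generic point of the support of the higher homology of $(K_\bullet)_t$, the acyclicity lemma would give a contradiction. So this homology vanishes. For arbitrary $z$, the resulting resolution of $(E_m)_t$ shows that $\depth_z(E_m)_t\ge c$. This proves the second claim.
\end{proof}

The superscript `sign' denotes the direct summand of anti-invariants.

\begin{lemma}\label{lm:compare}
For even $m$, there is an isomorphism of $O(T)$-modules
\[\Gamma(V^n,E_m)^\sign\simeq\Gamma(H,Q(m+1)).\]
For $\phi\in O(V)$, it takes multiplication by $\phi^{\boxtimes n}$ to multiplication by the norm $\Nm(\phi)\in O(H)$.
\end{lemma}
\begin{proof}
Let $z\in V^n-(V^\circ)^n$ lie over $t\in T$. Then $t$ is not the generic point of the integral scheme $T$, and $z$ is not an associated point of $(E_m)_t$. So $\depth_zE_m\ge2$ by \eqref{eq:depth}. By Section~\ref{sc:ext}, we may replace $V^n$ by $(V^\circ)^n$, and also $H$ by $H^\circ$.

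Let $\pi:(V^\circ)^n\to H^\circ$ be the quotient map, and let $\Delta$ be the sum of the diagonal divisors. The image of $\sigma^*\cI_m$ in the structure sheaf is $O(-m\Delta)$, because $\cI_m$ lies between the product and the intersection of the ideals $\fp_{ij}^m$. We obtain an exact sequence
\[0\to N\to E_m\to\cF^{\boxtimes n}(-m\Delta)\to0\]
on $(V^\circ)^n$. By \eqref{eq:norm}, $\cF^{\boxtimes n}=\pi^*Q$ there. Taking determinants identifies $O(1)$ with $(\pi_*O)^\sign$, and a local generator of this sheaf is a Vandermonde determinant, that is, an equation of $\Delta$. As $m$ is even, it follows that
\[\bigl(\pi_*(\cF^{\boxtimes n}(-m\Delta))\bigr)^\sign=Q(m+1).\]
All these maps are $O_{H^\circ}$-linear, and $\pi^*\Nm(\phi)=\phi^{\boxtimes n}$. It remains to prove that $(\pi_*N)^\sign=0$.

The sequence stays exact on the fibers over $T$. We may therefore work in the completion of a closed fiber at a closed point $(c_1,\dots,c_n)$, with anti-invariants for the stabilizer of this point. At each of the distinct points among the $c_i$, trivialize $\cF_t$ and choose formal coordinates $\xi,\eta$ on $S$ in which the curve is $\eta=0$. The completion of $\cI_m$ is
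\[\hat I=\bigcap_{i<j,\ c_i=c_j}\hat\fp_{ij}^{\,m},\qquad\hat\fp_{ij}=(\xi_i-\xi_j,\eta_i-\eta_j),\]
and the completion of $(E_m)_t$ is $\hat I/(\eta_1,\dots,\eta_n)\hat I$. We must show that an anti-invariant $f\in\hat I$ with $f|_{\eta=0}=0$ lies in $(\eta_1,\dots,\eta_n)\hat I$.

Since $m$ is even, the transposition $(ij)$ acts trivially on $\hat\fp_{ij}^{\,m}/\hat\fp_{ij}^{\,m+1}$. Hence $f\in\hat\fp_{ij}^{\,m+1}$ whenever $c_i=c_j$. The same holds for the component $f_d$ of degree $d$ in the variables $\eta$, so $\partial f_d/\partial\eta_l\in\hat I$ for all $l$. Euler's identity
\[f=\sum_{l=1}^n\eta_l\sum_{d\ge1}\frac1d\,\frac{\partial f_d}{\partial\eta_l}\]
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:flat}]
Since $O(1)$ is ample, $H$ is covered by affine open sets $H_s=\{s\ne0\}$, where $s\in\Gamma(H,O(l))$ and $l>0$ is even. For such a set,
\[\Gamma(H_s,Q(1))=\varinjlim_i\Gamma(H,Q(il+1)).\]
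The modules on the right are flat over $T$ by Lemmas~\ref{lm:E} and \ref{lm:compare}. Hence $Q$ is flat over $T$.

Given $t\in T$ with $V_t\ne\emptyset$, choose $\phi\in O(V)$ that is non-zero on $V_t$ and vanishes at its singular points. By the same two lemmas, $\Nm(\phi)$ acts injectively on each $\Gamma(H,Q(il+1))\otimes\kkk(t)$, and therefore on $Q_t$. The locus $\Nm(\phi)\ne0$ of the integral scheme $H_t$ lies in $H^\circ$, where $Q$ is invertible. So $Q_t$ is torsion-free.
\end{proof}

\section{Properties of the Poincar\'e sheaf}\label{sc:properties}

By symmetry, $\cP$ and $\cP^\vee$ are flat with MCM fibers over both factors. By Section~\ref{sc:families}, the notation $\cP_F^\vee$ is unambiguous. Consider the map
\[a:\cC\to\ocJ:c\mapsto I_c^\vee(-p_0).\]

\begin{lemma}\label{lm:Abel}
We have $(a\times\id)^*\cP\simeq\cF$.
\end{lemma}
\begin{proof}
The addition map $\beta:\cC\times_B(\cC^\circ)^{n-1}\to\Hilb^n(\cC/B)$ is flat. Indeed, adding smooth points is flat. If the first point is singular, it is disjoint from the others, and taking the union of disjoint subschemes is \'etale.

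Hence $(\alpha\beta\times\id)^*\cP$ is a dual. By \eqref{eq:norm}, it agrees with the MCM sheaf $\cF^{\boxtimes n}$ on the big open set where all $n$ points are smooth. By Section~\ref{sc:ext}, the two sheaves are isomorphic. Now set the last $n-1$ points equal to $p_0$.
\end{proof}

\begin{corollary}\label{co:Hom}
Let $(F,G):T\to X$ be a morphism of finite type. If a map $\cP_G\to\cP_F$ is non-zero over every closed point of $T$, then it is an isomorphism, and $F=G$ as morphisms $T\to\ocJ$.
\end{corollary}
\begin{proof}
Over a closed point, we have a non-zero map between torsion-free sheaves of rank one on an integral projective variety. It is injective. It is also surjective, because the two sheaves belong to a connected flat family and so have the same Hilbert polynomial. By flatness the map is an isomorphism over $T$. Pull it back along $a$ and apply Lemma~\ref{lm:Abel}.
\end{proof}

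\section{Fourier-Mukai transform}\label{sc:FM}

On $\ocJ\times_B\ocJ\times_B\ocJ$, consider the sheaf $N=p_{12}^*\cP^\vee\otimes p_{23}^*\cP$, and put
\[\Psi=Rp_{13*}N.\]
The second factor of $N$ is flat for $p_{12}$ with MCM fibers. So the tensor product agrees with the derived one, and $N$ is MCM by \eqref{eq:depth}. From now on $\Delta\subset X$ is the diagonal. Let $\lambda$ denote the line bundle on $B$ with fibers $\det H^1(\cC_b,O)$, as well as its pull-backs.

\begin{proposition}\label{pp:kernel}
We have $\Psi\simeq O_\Delta\otimes\lambda[-g]$.
\end{proposition}

\subsection{The support of $\Psi$}

\begin{lemma}\label{lm:support}
The support $Z$ of $\Psi$ has codimension at least $g$ in $X$.
\end{lemma}
\begin{proof}
By \eqref{eq:Severi}, it suffices to show that $\dim Z_b\le g+\delta(b)$ for every $b\in B$. We work over an uncountable algebraically closed extension of $\kkk(b)$.

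Take $(F,G)\in Z_b$ and put $K=\cP_F^\vee\otimes^L\cP_G$. By base change, some hypercohomology group $W=\mathbb H^i(\ocJ_b,K)$ is non-zero; it is finite-dimensional. Lemma~\ref{lm:square} gives $\mu^*K\simeq\ell\boxtimes K$, where $\ell$ is the line bundle $K|_{\cJ_b}$. Push this forward to $\cJ_b$. Since $(p_1,\mu)$ is an automorphism of $\cJ_b\times\ocJ_b$, we get $O\otimes W\simeq\ell\otimes W$. Taking determinants, we see that $\ell$ has finite order. By Lemma~\ref{lm:Abel}, $F^\vee\otimes G$ has finite order in $\Pic(\cC_b^\circ)$.

Now let $F,G\in\ocJ_b$ be arbitrary, and consider the closed set
\[\{L\in\cJ_b:(L\otimes F,G)\in Z_b\}.\]
Any two of its points differ by a line bundle of finite order on $\cC_b^\circ$. The normalization of $\cC_b$ carries only countably many line bundles with this property. So the image of our set in the Jacobian of the normalization is countable and constructible, hence finite. The set therefore has dimension at most $\delta(b)$.

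It follows that $(\mu\times\id)^{-1}(Z_b)$ has dimension at most $2g+\delta(b)$. As $\mu$ is surjective with fibers of dimension $g$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:C}}

\begin{proof}[Proof of Proposition~\ref{pp:kernel}]
Since $N$ is MCM, Lemma~\ref{lm:support} shows that its local cohomology sheaves along $p_{13}^{-1}(Z)$ vanish in degrees below $g$. Hence
\[\Psi=R\underline\Gamma_Z\Psi=Rp_{13*}R\underline\Gamma_{p_{13}^{-1}(Z)}N\]
has no cohomology in those degrees. The fibers of $p_{13}$ have dimension $g$, so $\Psi=\cH[-g]$, where $\cH=R^gp_{13*}N$. This top direct image commutes with every base change.

The relative dualizing sheaf of $\ocJ\to B$ is $\lambda^{-1}$: this is clear on the group scheme $\cJ$, which is big in $\ocJ$. For any $(F,G):T\to X$, relative duality therefore gives
\begin{equation}\label{eq:univ}
\Hom(\cH|_T,\lambda)=\Hom(\cP_F^\vee\otimes\cP_G,O)=\Hom(\cP_G,\cP_F),
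\end{equation}
compatibly with base change. We apply this three times.

First let $T$ be a closed point. By Corollary~\ref{co:Hom}, the right side is zero unless $F=G$. If $F=G$, it is a finite-dimensional division algebra, hence $\kkk$. So $\cH$ is locally generated by one element; in other words, it is a line bundle on its scheme-theoretic support.

Next let $T=\Delta$. The identity map corresponds to a morphism $\tau:\cH\to O_\Delta\otimes\lambda$. It is non-zero at every closed point of $\Delta$, so it is surjective.

Finally, let $T$ be an open subscheme of the scheme-theoretic support of $\cH$ that is small enough for $\cH|_T\simeq\lambda$. This isomorphism corresponds to a map $\cP_G\to\cP_F$ that is non-zero over every closed point. By Corollary~\ref{co:Hom}, $T$ is a subscheme of $\Delta$. Thus $\cH$ is locally a quotient of $O_\Delta$, and the surjection $\tau$ is an isomorphism.
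\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
Both functors preserve boundedness, because their kernels are flat over both factors. The diagonal is flat over $B$, so Proposition~\ref{pp:kernel} restricts over $0\in B$ to
\[Rp_{13*}(p_{12}^*\oP^\vee\otimes p_{23}^*\oP)\simeq O_\Delta\otimes\det H^1(C,O_C)[-g].\]
Since $\oP$ is symmetric, this says that the kernels of $\FF'\circ\FF$ and $\FF\circ\FF'$ are both $O_\Delta$.
\end{proof}

\subsection{Autoduality}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By Lemma~\ref{lm:Abel}, $\rho$ is a monomorphism. It is proper, so it is a closed embedding. Also, $\rho(O_C)=O_\oJ$ by \eqref{eq:P}. It remains to show that each closed point $\rho(F)$ has an \'etale neighborhood $(T,t)\to\Pic(\oJ)^=$ that factors through $\rho$.

Choose the neighborhood so that it is given by a flat family $M$ on $\oJ\times T$, with $M_t\simeq\oP_F=\FF(O_F)$. Here $O_F$ is the structure sheaf of the point $F$. The identity of kernels above shows that the relative functors $\FF_T$ and $\FF'_T$ on $\oJ\times T$ are quasi-inverse. The bounded coherent complex $K=\FF'_T(M)$ has derived restriction $O_F$ to $\oJ\times\{t\}$.

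By Nakayama's lemma, the local criterion of flatness, and properness of $\oJ$, we can shrink $T$ so that $K$ is a $T$-flat sheaf with fibers of length one. Then $K$ is a line bundle on the graph of a morphism $f:T\to\oJ$. So $M\simeq\FF_T(K)$ differs from $(\id\times f)^*\oP$ by a line bundle on $T$, and the map $T\to\Pic(\oJ)^=$ equals $\rho\circ f$.
\end{proof}

\end{document}
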